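\documentclass[11pt,oneside,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,mathrsfs,geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Cod}{\mathscr{C}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\GM}{\nabla^{\mathrm{GM}}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{\bfseries Curvatures of $G_2$-moduli spaces:\\ a sharp estimate and the absence of uniform bounds}
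\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Langlais proved that the moduli space of a compact $G_2$-manifold with $b^1=0$ has nonpositive sectional curvature if its period map is totally geodesic, and asked whether the curvature is always bounded above. We extend the first statement to a pointwise inequality with optimal constant, valid without any assumption on the period map. We then answer the question negatively. For every twisted connected sum with at least one building block of Fano type, the sectional curvature of the moduli space is unbounded both above and below. We also construct a simply connected manifold with holonomy $G_2$ for which even the scalar curvature of the moduli space is unbounded in both directions.
\end{abstract}

{\small\tableofcontents}

\section{Introduction and motivation}

The torsion-free $G_2$-structures on a compact $7$-manifold $M$ form a smooth moduli space $\M$, locally diffeomorphic to $H^3(M)$ \cite{Joyce}. If $b^1(M)=0$, the volume-normalised $L^2$-metric $\G$ on $\M$ is the Hessian of $-3\log\Vol$. Its curvature is quadratic in the Yukawa coupling $\Xi$, which is half the third derivative of this potential \cite{GY,Langlais}. For manifolds with full holonomy no closed formula for the potential is available, and even the sign of the curvature is hard to determine.

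The closest model is Calabi--Yau geometry. Wilson \cite{Wilson} proposed universal upper and lower bounds for the sectional curvatures of K\"ahler cones, and a counterexample was later found by Trenner and Wilson \cite{TW}, using the fact that the volume is then an explicit polynomial. On the complex moduli space of a Calabi--Yau threefold, the Ricci curvature of the Weil--Petersson metric is always bounded below \cite{Strominger}.

In the $G_2$ case, Langlais \cite{Langlais} introduced a period map $\Phi$ from $\M$ to a homogeneous space, and showed that its second fundamental form is governed by $\nabla\Xi$, where $\nabla$ is the Levi-Civita connection of $\G$. By \cite[Th.~4.9]{Langlais}, $\Phi$ is totally geodesic exactly when $\nabla\Xi=0$, and then $\M$ is locally symmetric with nonpositive sectional curvature. The examples given there are quotients of $T^7$ and $T^3\times K3$, which do not have full holonomy. The question of whether the curvatures of $\M$ always admit an upper bound is raised in \cite[\S3.3]{Langlais}, which also announces work of Karigiannis and Loftin on this problem. We have not seen that work.

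Here we study what happens when $\Phi$ is not assumed to be totally geodesic. There are three main results.
\begin{itemize}
\item At every point of $\M$, the eigenvalues $\lambda_j$ of the curvature operator satisfy
\[
18\sum_{\lambda_j>0}\lambda_j^3\le \sum_{c<d}\big|\nabla^2_{c,d}\Xi-\nabla^2_{d,c}\Xi\big|^2
\]
in an orthonormal frame (Theorem \ref{thm:estimate}). The constant $18$ is optimal, even among manifolds with holonomy $G_2$.
\item If $M$ is a twisted connected sum with one block of Fano type, the other block being arbitrary, then the sectional curvature of $\M$ is unbounded above and below, and its scalar curvature is unbounded above (Theorem \ref{thm:fano}).
\item For a suitable simply connected $M$ with holonomy $G_2$, the scalar curvature of $\M$ is unbounded above and below (Theorem \ref{thm:example}). So the Weil--Petersson Ricci bound has no analogue for $\G$.
\end{itemize}

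The last two results come from harmonic forms which stay localised while the volume tends to infinity. There are precedents for this in physics. Guio, Jockers, Klemm and Yeh \cite{GJKY} identified sectors with extended supersymmetry attached to the two halves of a twisted connected sum. Marchesano, Melotti and Paoloni \cite{MMP} explained curvature divergences in Calabi--Yau moduli spaces by sectors which decouple from gravity.

\subsection*{Organisation of the paper}

Section \ref{sec:background} fixes notation and recalls the twisted connected sum. The pointwise inequality is proved in Section \ref{sec:estimate}. In Section \ref{sec:neck} we show that, as the neck is stretched, the rescaled Yukawa coupling converges to a cubic form defined by the cohomology of the building blocks. In Section \ref{sec:unbounded} we analyse this form by algebraic geometry, and deduce the unboundedness results and the optimality of the constant.

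\section{Background on $G_2$-geometry}\label{sec:background}

We recall the curvature formula for $\M$ in \S\ref{sub:moduli}, and the gluing results that we need in \S\ref{sub:tcs}.

\subsection{Moduli spaces and cubic forms}\label{sub:moduli}

An endomorphism $h$ of the tangent bundle acts on forms by the derivation $h\cdot\eta=\frac{d}{dt}|_{t=0}(e^{th})^*\eta$. Let $\varphi$ be a $G_2$-structure with volume form $\mu_\varphi$. Every $3$-form $\eta$ of type $\Lambda^3_1\oplus\Lambda^3_{27}$ equals $h_\eta\cdot\varphi$ for a unique self-adjoint $h_\eta$. For such forms we put
\begin{equation}\label{eq:xi}
\xi_\varphi(\eta,\eta',\eta'')=-\int\langle h_\eta\cdot\eta',\eta''\rangle\,\mu_\varphi ,
\end{equation}
and we extend $\xi_\varphi$ to all $3$-forms by orthogonal projection. The integrand is fully symmetric \cite[Cor.~2.4]{Langlais}, and there is a universal constant $C_0$ such that
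\begin{equation}\label{eq:holder}
|\xi_\varphi(\eta,\eta',\eta'')|\le C_0\|\eta\|_{C^0}\|\eta'\|_{L^2}\|\eta''\|_{L^2}.
\end{equation}
If $M$ is compact, $b^1(M)=0$ and $\varphi$ is torsion-free, then $T_\varphi\M$ is the space of harmonic $3$-forms, and by \cite[Prop.~3.4]{Langlais}
\begin{equation}\label{eq:GXi}
\G=\Vol(\varphi)^{-1}\langle\cdot,\cdot\rangle_{L^2},\qquad \Xi=\Vol(\varphi)^{-1}\xi_\varphi .
\end{equation}

A \emph{cubic space} is a Euclidean vector space with a symmetric trilinear form $\xi$. It has a commutative product defined by $\langle XX',X''\rangle=\xi(X,X',X'')$. We attach to it the algebraic curvature tensor given in an orthonormal basis $(e_a)$ by
\begin{equation}\label{eq:R}
R_{abcd}=\sum_k(\xi_{adk}\xi_{bck}-\xi_{ack}\xi_{bdk}).
\end{equation}
For orthonormal $X,X'$, and with $\tr\xi=\sum_a e_a^2$, its sectional and scalar curvatures are
\begin{equation}\label{eq:sec}
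\sec(X,X')=|XX'|^2-\langle X^2,X'^2\rangle,\qquad \Scal=|\xi|^2-|\tr\xi|^2 .
\end{equation}
Here $|\xi|^2=\sum_{a,b,c}\xi_{abc}^2$. The Riemann tensor of $\G$ at $\varphi$ is the tensor attached to $(T_\varphi\M,\G,\Xi)$ \cite[\S3.3]{Langlais}.

The tensor \eqref{eq:R} is additive under orthogonal direct sums. We say that a family of cubic spaces \emph{converges} if the components $\xi_{abc}$ converge in suitable orthonormal bases.

\subsection{Twisted connected sums}\label{sub:tcs}

A \emph{block} is a smooth projective threefold $Z$ with a morphism to $\PP^1$ and a smooth anticanonical K3 fibre $S$, such that $V=Z\setminus S$ is simply connected. The last condition holds whenever the morphism has a section. Indeed, the smooth fibres are simply connected, so $\pi_1(V)$ is then generated by loops in a section over $\C$.

Let $k$ be a K\"ahler class on $Z$, let $(\omega^I,\omega^J,\omega^K)$ be a hyperk\"ahler triple on $S$ compatible with its complex structure and with $[\omega^I]=k|_S$, and put $\Omega_S=\omega^J+i\omega^K$. By \cite[Th.~D]{HHN}, $V$ has a Calabi--Yau structure $(\omega,\Omega)$ with $[\omega]=k|_V$, where $\Omega$ is meromorphic on $Z$ with a simple pole along $S$. It is exponentially asymptotic, with all derivatives, to
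\[
\big(dt\wedge d\vartheta+\omega^I,\ (d\vartheta-i\,dt)\wedge\Omega_S\big),
\]
where $e^{-t-i\vartheta}$ is the normal coordinate in a tubular neighbourhood of $S$. Then $N=S^1\times V$ carries the torsion-free $G_2$-structure $d\theta\wedge\omega+\re\Omega$. Both circles have length $2\pi$.

Two such sets of data, indexed by $\pm$, are \emph{matched} by a diffeomorphism $S_+\to S_-$ which pulls $(\omega^I_-,\omega^J_-,\omega^K_-)$ back to $(\omega^J_+,\omega^I_+,-\omega^K_+)$. One joins the regions $\{t\le T\}$ of $N_\pm$ by a cylinder of fixed length, exchanging the two circles. The resulting compact manifold $M$ is simply connected, and for large $T$ it has a torsion-free $G_2$-structure $\varphi_T$ with holonomy $G_2$ \cite{Kovalev,CHNP}. There is $\delta>0$ such that, in every $C^l$-norm, $\varphi_T$ differs by $O(e^{-\delta T})$ from the given structures on the two regions and from the product structure on the cylinder \cite{Neck}. In particular $\Vol(\varphi_T)/T$ has a positive limit.

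For $s>0$ we may multiply both triples and both classes $k_\pm$ by $s$. This preserves the matching and does not change $M$. We call it \emph{rescaling the data by $s$}.

We use two standard facts about asymptotically cylindrical manifolds.
\begin{itemize}
\item[\textbf{(H1)}] The $L^2$-harmonic $p$-forms are closed and co-closed, and decay exponentially with all derivatives. Taking cohomology classes identifies them with the image of $H^p_c\to H^p$ \cite{APS,Lockhart}.
\item[\textbf{(H2)}] A closed $L^2$-form differs from its harmonic projection by an $L^2$-limit of forms $d\tau$ with $\tau$ compactly supported. In the K\"ahler case the same holds for $\bar\partial$, with the same projection, and harmonic forms decompose by bidegree and Lefschetz type. These statements only use completeness.
\end{itemize}

\section{An unconditional curvature estimate}\label{sec:estimate}

We prove the pointwise inequality in \S\ref{sub:estimate}. Its case of equality leads to real parts of complex cubic forms, which we study in \S\ref{sub:complex}.

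\subsection{The positive part of the curvature operator}\label{sub:estimate}

In an orthonormal frame of $\M$, put
\[
\Cod_{cd}=\nabla^2_{c,d}\Xi-\nabla^2_{d,c}\Xi,\qquad |\Cod|^2=\sum_{c<d}|\Cod_{cd}|^2\le2|\nabla^2\Xi|^2 .
\]
Thus $\Cod$ is the exterior covariant derivative of $\nabla\Xi$. We identify $2$-vectors with skew matrices, with $|A|^2=\frac12\sum A_{ab}^2$. The curvature operator is $(\mathscr RA)_{ab}=\frac12\sum R_{abcd}A_{cd}$, so that every sectional curvature is at most the largest eigenvalue of $\mathscr R$.

\begin{thm}\label{thm:estimate}
Let $M$ be a compact $G_2$-manifold with $b^1(M)=0$. At every point of $\M$, the eigenvalues $\lambda_j$ of $\mathscr R$ satisfy
\[
18\sum_{\lambda_j>0}\lambda_j^3\le|\Cod|^2 .
\]
In particular $\sec\le(|\nabla^2\Xi|/3)^{2/3}$, and the curvature operator is nonpositive at every point where $\Cod$ vanishes.
\end{thm}

\begin{rem}
When $\Phi$ is totally geodesic we have $\nabla\Xi=0$, and we recover the nonpositivity in \cite[Th.~4.9]{Langlais}. Applying the Ricci identity to a cubic form is a standard device in Hessian and affine geometry; see \cite{Hildebrand} for the parallel case and \cite{Opozda} for Simons-type formulas.
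\end{rem}

\begin{proof}
Let $A$ be skew and put $U_{abc}=\sum_pA_{ap}\Xi_{pbc}$, which is symmetric in $b,c$. Up to sign, the action of $A$ on $\Xi$ as a derivation is $(A\cdot\Xi)_{abc}=U_{abc}+U_{bac}+U_{cab}$. Hence $|A\cdot\Xi|^2=3|U|^2+6q$, where by \eqref{eq:R}
\[
q=\sum U_{abc}U_{bac}=\sum A_{ab}A_{cd}\Xi_{adk}\Xi_{bck}=2\langle\mathscr RA,A\rangle .
\]
The Cauchy--Schwarz inequality gives $|U|^2\ge q$, and therefore
\begin{equation}\label{eq:key}
|A\cdot\Xi|^2\ge18\langle\mathscr RA,A\rangle .
\end{equation}
By the Ricci identity, $|\Cod|$ is the Hilbert--Schmidt norm of the map $A\mapsto(\mathscr RA)\cdot\Xi$. In an orthonormal eigenbasis $(A_j)$ of $\mathscr R$ this reads
\begin{equation}\label{eq:Cod}
|\Cod|^2=\sum_j\lambda_j^2|A_j\cdot\Xi|^2 .
\end{equation}
Now discard the terms with $\lambda_j\le0$ and apply \eqref{eq:key} to the others.
\end{proof}

\begin{rem}\label{rem:equality}
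The right-hand side of \eqref{eq:Cod} makes sense for any cubic space, and is a homogeneous polynomial of degree $6$ in $\xi$. Where it is nonzero, the ratio
\[
\rho(\xi)=18(\max\sec)^3/|\Cod|^2
\]
is continuous and invariant under scaling of $\xi$. For $\xi=\re z^3$ on $\C$ we have $\sec=2$ and $|A\cdot\xi|^2=9|\xi|^2=36$ when $|A|=1$. Thus $\rho=1$, and this remains true after adding a summand with zero cubic form.
\end{rem}

\subsection{Complex cubic forms}\label{sub:complex}

A complex cubic form $c$ on a Hermitian vector space is called \emph{diagonal} if $c=\sum c_jz_j^3$ in some unitary coordinates. The first part of the next lemma is the familiar positivity of special K\"ahler geometry \cite{Lu}. The second uses a maximisation argument going back to Ejiri \cite{Ejiri}.

\begin{lem}\label{lem:complex}
Let $\xi=\re c$.
\begin{itemize}
\item[(i)] We have $\Scal=|\xi|^2$. In particular, if $c\ne0$ then some sectional curvature is positive.
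\item[(ii)] If $c$ is not diagonal, then some sectional curvature is negative.
\end{itemize}
\end{lem}

\begin{proof}
Complex trilinearity gives $(iX)X'=-i(XX')$. Hence $(iX)^2=-X^2$, so $\tr\xi=0$, which proves (i).

For (ii), suppose that $\sec\ge0$ and $c\neq0$. Let $X$ maximise $\xi(X,X,X)$ on the unit sphere, with value $\lambda>0$. Then $X^2=\lambda X$. Multiplication by $X$ is self-adjoint and anticommutes with $i$, so it preserves $(\C X)^\perp$ and its spectrum there is symmetric about $0$. Suppose that it has a unit eigenvector $X'\in(\C X)^\perp$ with eigenvalue $\mu>0$. The second derivative test along the great circle through $X$ and $X'$ gives $2\mu\le\lambda$. Then $\sec(X,X')=\mu^2-\lambda\mu<0$, a contradiction.

So multiplication by $X$, and hence by $iX$, vanishes on $(\C X)^\perp$. The cubic space therefore splits as $\C X\oplus(\C X)^\perp$, and $c$ is diagonal by induction on the dimension.
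\end{proof}

\section{The Yukawa coupling along a long neck}\label{sec:neck}

In this section we compute the leading term of $\Xi$ at $\varphi_T$. We first define two cubic spaces attached to a block $Z$, with data as in \S\ref{sub:tcs}. The first is
\[
\sK=\ker\big(H^2(Z;\R)\to H^2(S;\R)\big)/\R[S],\qquad
\langle u,u'\rangle=-k\,u\,u',\qquad \xi_{\sK}(u,u',u'')=u\,u'u'' ,
\]
where the products are intersection numbers.

The second is $\sH=H^{2,1}(Z)$, with $|\beta|^2=|\int_Z\beta\wedge\bar\beta|$ and $\xi_{\sH}=\re c$, where $c$ is defined as follows. The inverse of $\Omega$ is a holomorphic section of $\Lambda^3T_Z$. It gives a holomorphic bundle map $\sigma:\Omega^2_Z\to T_Z$ such that $\sigma(\beta)\lrcorner\Omega=\beta$. For $(2,1)$-forms we put
\begin{equation}\label{eq:c}
c(\beta,\beta',\beta'')=\int\big(\sigma(\beta)\lrcorner\beta'\big)\wedge\beta'' .
\end{equation}
Over $V$ the integrand is $\pm(\sigma(\beta)\lrcorner\sigma(\beta')\lrcorner\sigma(\beta'')\lrcorner\Omega)\wedge\Omega$, so $c$ is symmetric. The integrand is also the image, under a holomorphic bundle map, of the wedge product of three $\Omega_Z^2$-valued $(0,1)$-forms. Hence $c$ descends to Dolbeault cohomology. Both inner products are positive definite, as the proof of Proposition \ref{prop:block} will show.

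\begin{thm}\label{thm:limit}
There are universal constants $\kappa_1,\kappa_2>0$ with the following property. For any twisted connected sum, the cubic spaces $(T_{\varphi_T}\M,\G,\Vol(\varphi_T)^{-1/2}\Xi)$ converge as $T\to\infty$ to
\begin{equation}\label{eq:limit}
\bigoplus_\pm\Big((\sK_\pm,\kappa_1\xi_{\sK_\pm})\oplus(\sH_\pm,\kappa_2\xi_{\sH_\pm})\Big)\oplus(\R^m,0)
\end{equation}
for some $m\ge0$. Consequently, in suitable orthonormal frames, the curvature tensor of $\G$ at $\varphi_T$ divided by $\Vol(\varphi_T)$ converges to the curvature tensor of \eqref{eq:limit}.
\end{thm}

Rescaling the data by $s$ multiplies the inner product of $\sK$ by $s$ and divides $c$ by $s$. It does not change $\xi_\sK$ or the norm of $\sH$. By Lemma \ref{lem:complex}(i), the theorem gives for the rescaled data
\begin{equation}\label{eq:scal}
\lim_{T\to\infty}\frac{\Scal_\G(\varphi_T)}{\Vol(\varphi_T)}
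=\frac{\kappa_1^2}{s^3}\sum_\pm\Scal(\sK_\pm,\xi_{\sK_\pm})+\frac{\kappa_2^2}{s^2}\sum_\pm|\xi_{\sH_\pm}|^2 ,
\end{equation}
where the two sums are evaluated at $s=1$.

We identify $\sK\oplus\sH$ with a space of harmonic forms in \S\ref{sub:block}, and prove the theorem in \S\ref{sub:local}.

\subsection{Harmonic forms on a building block}\label{sub:block}

\begin{prop}\label{prop:block}
Let $W$ be the space of $L^2$-harmonic $3$-forms on $N=S^1\times V$, with the $L^2$-inner product and the cubic form \eqref{eq:xi}. Then $W$ is isomorphic to $(\sK,\kappa_1\xi_\sK)\oplus(\sH,\kappa_2\xi_\sH)$, for universal constants $\kappa_1,\kappa_2>0$.
\end{prop}

\begin{proof}
\emph{Types.} By separation of variables, elements of $W$ are $S^1$-invariant. As $V$ is Ricci-flat, Bochner's formula shows that its $L^2$-harmonic $(p,0)$-forms are parallel, and hence zero. The Lefschetz decomposition then shows that $W$ consists of the forms $d\theta\wedge\alpha+\re\beta$, where $\alpha$ and $\beta$ are primitive $L^2$-harmonic forms on $V$, with $\alpha$ real of type $(1,1)$ and $\beta$ of type $(2,1)$. The two summands are orthogonal, and
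\begin{equation}\label{eq:norms}
\|d\theta\wedge\alpha\|_{L^2}^2=-2\pi\int_V\alpha^2\wedge\omega,\qquad
\|\re\beta\|_{L^2}^2=\pi\Big|\int_V\beta\wedge\bar\beta\Big| .
\end{equation}

\emph{Pointwise computation.} Take unitary coordinates $z_j=x_j+iy_j$ on a tangent space of $V$, with $\Omega=dz_1\wedge dz_2\wedge dz_3$. Using $SU(3)$, write $\alpha=\sum a_j\,dx_j\wedge dy_j$ with $\sum a_j=0$. The endomorphism $h$ associated with $d\theta\wedge\alpha$ is given by $h\cdot dz_j=\frac12a_jdz_j$ and $h\cdot d\theta=0$. Thus
\[
\langle h\cdot(d\theta\wedge\alpha),d\theta\wedge\alpha\rangle=\sum a_j^3=3a_1a_2a_3 .
\]
So the cubic form takes the value $-\pi\int_V\alpha^3$ on $d\theta\wedge\alpha$.

A primitive $(2,1)$-form can be written $\beta=h\cdot\Omega$, where $h\cdot dz_j=\sum_l b_{jl}d\bar z_l$ with $b$ complex symmetric, and $h\cdot d\theta=0$. This $h$ is self-adjoint and $h\cdot\omega=0$, so it is the endomorphism associated with $\re\beta$. By Takagi's factorisation we may assume that $b$ is diagonal. Expanding, we find
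\[
\langle h\cdot\re\beta,\re\beta\rangle=24\re\det b,\qquad
\big(\sigma(\beta)\lrcorner\beta\big)\wedge\beta=\pm6\det b\ \Omega\wedge\bar\Omega ,
\]
with a universal sign. So the cubic form takes the value $\re(\kappa\,c(\beta,\beta,\beta))$ on $\re\beta$, where $\kappa\in\C^*$ is universal and \eqref{eq:c} is integrated over $V$.

Both kinds of endomorphisms preserve the splitting of $3$-forms into $d\theta\wedge\Lambda^2T^*V$ and $\Lambda^3T^*V$. By symmetry, all mixed terms of the cubic form vanish.

\emph{Cohomology.} Since $H^1(S)=H^3(S)=0$, the exact sequence of $(Z,S)$ and the Gysin sequence identify the image of $H^p_c(V)\to H^p(V)$ with $\sK$ for $p=2$, and with $H^3(Z)$ for $p=3$. Also $H^{3,0}(Z)=0$, because $-K_Z$ is effective and nonzero.

Represent $u\in\sK$ by a closed form $\alpha'$ with compact support in $V$. Represent a class in $\sH$ by a closed $(2,1)$-form $\beta'$ on $Z$. Its pull-back to $S$ is exact, hence $\partial\bar\partial$-exact. After subtracting a $\partial\bar\partial$-exact form on $Z$ we may assume that this pull-back vanishes. Then $|\beta'|=O(e^{-t})$ for the metric of $V$.

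Let $\alpha,\beta$ be the harmonic projections of $\alpha',\beta'$. By \textbf{(H2)} and Poincar\'e duality, they represent the same classes on $V$ as $\alpha',\beta'$. By \textbf{(H1)}, this defines a linear isomorphism $\sK\oplus\sH\to W$.

All four forms are bounded and square-integrable. Hence the integrals $\int\alpha^2\wedge\omega$, $\int\alpha^3$, $\int\beta\wedge\bar\beta$ and \eqref{eq:c} are $L^2$-continuous in each argument separately. By \textbf{(H2)} and Stokes' theorem we may replace $\alpha,\beta$ by $\alpha',\beta'$, one argument at a time, using $d$ for the first three integrals and $\bar\partial$ for the last. The resulting integrals are the ones on $Z$ which define $\sK$ and $\sH$. Finally, the sign of $-\pi$ and the phase of $\kappa$ are removed by composing with $-1$ on $\sK$ and a unit complex scalar on $\sH$.
\end{proof}

\subsection{Localisation}\label{sub:local}

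\begin{proof}[Proof of Theorem \ref{thm:limit}]
Let $\mathscr H_T$ be the space of harmonic $3$-forms of $(M,\varphi_T)$, with the $L^2$-inner product and the cubic form $\xi_{\varphi_T}$. By \eqref{eq:GXi}, multiplication by $\Vol(\varphi_T)^{1/2}$ identifies it with the cubic space in the statement. By Proposition \ref{prop:block}, we must show that $\mathscr H_T$ converges to $W_+\oplus W_-\oplus(\R^m,0)$.

The metrics have uniformly bounded geometry. Local elliptic estimates therefore give
\begin{equation}\label{eq:elliptic}
\|\eta\|_{C^l}\le C_l'\|\eta\|_{L^2}\qquad(\eta\in\mathscr H_T),
\end{equation}
with constants independent of $T$.

Let $w\in W_\pm$. Integrating from infinity along the end, we see that $w$ and $*w$ have exponentially decaying primitives there. Cutting these off gives closed forms $w_T$ and $\nu_T$, supported in $\{t\le T-1\}$ and depending linearly on $w$, which converge to $w$ and $*w$ in $L^2$ and in $C^0$. We regard them as forms on $M$.

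Let $I_Tw\in\mathscr H_T$ be the harmonic part of $w_T$. The exact form $w_T-I_Tw$ is orthogonal to $I_Tw$ and to the co-closed form $*_{\varphi_T}\nu_T$. Hence
\[
\|w_T-I_Tw\|_{L^2}\le\|w_T-*_{\varphi_T}\nu_T\|_{L^2}\longrightarrow0 .
\]
Forms $w_T$ coming from different halves have disjoint supports. Together with \eqref{eq:holder} and \eqref{eq:elliptic}, this shows that the inner product and cubic form pulled back by $I_T:W_+\oplus W_-\to\mathscr H_T$ converge to those of $W_+\oplus W_-$.

By \eqref{eq:holder}, it remains to prove that unit vectors of $\mathscr H_T$ orthogonal to the image of $I_T$ tend to zero in $C^0$. Suppose not. Then there are $T_n\to\infty$, such unit vectors $\eta_n$, and points $p_n$ with $|\eta_n(p_n)|\ge\epsilon>0$. Along a subsequence, the pointed manifolds $(M,\varphi_{T_n},p_n)$ converge smoothly to $N_+$, to $N_-$, or to the cylinder $\R\times T^2\times S_+$. By \eqref{eq:elliptic}, we may assume that $\eta_n$ converges on compact sets to a nonzero $L^2$-harmonic form $w$ on the limit.

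The cylinder has no such form, as one sees by Fourier transform along $\R$. So $w\in W_\pm$. But then
\[
0=\langle\eta_n,I_{T_n}w\rangle_{L^2}=\langle\eta_n,w_{T_n}\rangle_{L^2}+o(1)\longrightarrow\|w\|_{L^2}^2,
\]
which is a contradiction.
\end{proof}

\section{Unbounded curvatures}\label{sec:unbounded}

We now study the limit \eqref{eq:limit}. In \S\ref{sub:fano} the summand $\sH$ of a block of Fano type produces sectional curvatures of both signs. In \S\ref{sub:example} we construct a block whose summand $\sK$ has negative scalar curvature.

\subsection{Blocks of Fano type}\label{sub:fano}

Let $Y$ be a smooth projective threefold with $-K_Y$ nef and big. Let $S\in|-K_Y|$ be a smooth K3 surface such that $L=-K_Y|_S$ is ample; this is automatic if $Y$ is Fano. Let $B\subset|L|\simeq\PP^g$ be the set of smooth curves, which have genus $g\ge2$.

Since $H^1(\mathcal O_Y)=0$, each $C\in B$ is the base locus of an anticanonical pencil containing $S$. The blow-up $Z_C$ of $Y$ along $C$ is a block, as the fibres of the exceptional divisor $E\to C$ are sections of the pencil. We call these blocks \emph{of Fano type}. They include all the blocks of Kovalev's original construction \cite{Kovalev}.

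\begin{thm}\label{thm:fano}
Let $M$ be a twisted connected sum in which $Z_+$ is of Fano type.
\begin{itemize}
\item[(i)] There are $\epsilon>0$ and a family $\varphi_T$ of torsion-free $G_2$-structures on $M$ at which, for all large $T$, the curvatures of $\G$ satisfy
\[
\max\sec\ge\epsilon T,\qquad \min\sec\le-\epsilon T,\qquad \Scal\ge\epsilon T .
\]
\item[(ii)] If $L$ is very ample, there is a sequence of points of $\M$ along which $18(\max\sec)^3/|\Cod|^2$ tends to $1$. So the constant in Theorem \ref{thm:estimate} is optimal for $M$.
\end{itemize}
\end{thm}

The first step is to compute $c$. Let $j:E\to Z_C$ be the inclusion and $p:E\to C$ the projection. The map $j_*p^*$ gives a decomposition $H^3(Z_C)=H^3(Y)\oplus H^1(C)$ of variations of Hodge structure over $B$, orthogonal for the cup product. In particular we have an isometry
\[
\sH=H^{2,1}(Y)\oplus H^0(K_C),\qquad |\psi|^2=\Big|\int_C\psi\wedge\bar\psi\Big|\quad\text{for }\psi\in H^0(K_C).
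\]
The map $v\mapsto\psi_v=v\lrcorner\Omega_S$ identifies $T_CB=H^0(N_{C/S})$ with $H^0(K_C)$. Using the Gauss--Manin connection, put
\[
c_C(\psi_v,\psi',\psi'')=\int_C\GM_v\psi'\wedge\psi'' .
\]
This is the cubic form of Donagi and Markman \cite{DM} for the family of Jacobians over $B$.

\begin{lem}\label{lem:DM}
We have $c=c_Y\oplus\kappa_3c_C$, where $\kappa_3\in\C^*$ is universal and $c_Y$ is a cubic form on $H^{2,1}(Y)$ which does not depend on $C$.
\end{lem}

\begin{proof}
We claim that $\sigma(j_*p^*\psi_v)\in H^1(T_{Z_C})$ is a universal nonzero multiple of the Kodaira--Spencer class of the family $(Z_C)_{C\in B}$ in the direction $v$.

Choose local holomorphic vector fields on $Y$ whose normal component along $C$ is $v$. They lift to local sections of $T_{Z_C}(E)$. The differences of the lifts are holomorphic and form a Kodaira--Spencer cocycle. So the Kodaira--Spencer class is, up to sign, the image of their common polar part under the connecting map of
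\[
0\to T_{Z_C}\to T_{Z_C}(E)\to T_{Z_C}(E)|_E\to0 .
\]
Up to a universal factor, $j_*$ is the connecting map of the residue sequence
\[
0\to\Omega^2_{Z_C}\to\Omega^2_{Z_C}(\log E)\to\Omega^1_E\to0 .
\]
The map $\sigma$ sends the second sequence to the first, so it suffices to compare polar parts.

Take coordinates on $Y$ with $S=\{z_3=0\}$, $C=\{z_2=z_3=0\}$ and $\Omega=i\,dz_1\wedge dz_2\wedge dz_3/z_3$. Write $v=a(z_1)\partial_{z_2}$, so that $\psi_v=-a\,dz_1$. In the chart $z_2=z_3u$ of the blow-up we have $E=\{z_3=0\}$ and $\Omega=i\,dz_1\wedge du\wedge dz_3$. The lift of $a\partial_{z_2}$ is $az_3^{-1}\partial_u$, and its contraction with $\Omega$ is $i\,\psi_v\wedge dz_3/z_3$. These charts cover a dense subset of $E$, which proves the claim.

By Griffiths' formula for the derivative of a period map, $c(j_*p^*\psi_v,\beta,\beta')$ is thus a universal nonzero multiple of $\int_{Z_C}\GM_v\beta\wedge\beta'$. The summand $H^3(Y)$ is constant, so this vanishes if $\beta$ or $\beta'$ lies in $H^{2,1}(Y)$. On $H^0(K_C)$ it gives a universal nonzero multiple of $c_C$. Finally, on $H^{2,1}(Y)$ the integral \eqref{eq:c} can be computed on $Y$.
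\end{proof}

The family of Jacobians over $B$ is, up to a torsor, part of a Lagrangian fibration of an irreducible hyperk\"ahler manifold. This is the Beauville--Mukai system, the moduli space of sheaves on $S$ with Mukai vector $(0,L,1)$ which are stable for a generic polarisation. We use two known results about it.
\begin{itemize}
\item[\textbf{(B1)}] The period map of the curves $C\in B$ is generically finite. This was proved by Bakker \cite{Bakker}, building on Dutta--Huybrechts \cite{DH}, for every ample base-point-free linear system on a K3 surface. Our $L$ is base-point-free because it has a smooth member \cite{SD}.
\item[\textbf{(B2)}] The real variation of Hodge structure $H^1(C;\R)$ over $B$ is irreducible \cite[Lemma 5.5]{Voisin}; see also \cite{Bakker}.
\end{itemize}

\begin{lem}\label{lem:unipotent}
The monodromy group of $H^1(C;\R)$ over $B$ is generated by unipotent elements.
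\end{lem}

\begin{proof}
By Zariski's theorem, it is generated by the local monodromies of a general pencil. By the Picard--Lefschetz formula, it suffices to show that the singular members of such a pencil are nodal. This is classical if $L$ is very ample.

Otherwise, by \cite{SD}, $|L|$ defines a finite double cover of a normal rational surface $S'\subset\PP^g$. The covering involution is then antisymplectic, so $S'$ and the branch curve are smooth. A general pencil of hyperplanes is a Lefschetz pencil both for $S'$ and for each component of the branch curve. It also avoids the hyperplanes tangent to $S'$ at a point of the branch curve, since these have codimension at least $2$. Its members on $S'$ are therefore at worst nodal, with nodes off the branch curve, and meet that curve with contact order at most $2$. Their preimages in $S$ are at worst nodal.
\end{proof}

\begin{prop}\label{prop:nondiag}
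The curves $C$ for which $c_C$ is not diagonal are dense in $B$.
\end{prop}

\begin{proof}
Suppose that $c_C$ is diagonal on a nonempty open set $U$. By \textbf{(B1)}, we may shrink $U$ so that the period map is an immersion. Then all $g$ diagonal coefficients are nonzero. The coordinate axes are therefore exactly the lines $\C\psi$ for which $c_C(\psi,\cdot,\cdot)$ has rank at most one. This is a holomorphic condition. After shrinking $U$ again, the axes are spanned by pairwise orthogonal holomorphic sections $\psi_1,\dots,\psi_g$ of the Hodge bundle.

Let $v$ be a vector of type $(1,0)$ and let $a\ne b$. Then $\GM_{\bar v}\psi_a=0$ and
\[
\int_C\GM_v\psi_a\wedge\psi_b=c_C(\psi_v,\psi_a,\psi_b)=0,\qquad
\int_C\GM_v\psi_a\wedge\bar\psi_b=v\Big(\int_C\psi_a\wedge\bar\psi_b\Big)=0 .
\]
Hence each plane $\C\psi_a\oplus\C\bar\psi_a$ is flat. Let $P$ be the projector onto the first plane along the others. It is real, flat and self-adjoint for the cup product, and it preserves $H^{1,0}$ over $U$. By analytic continuation, it preserves $H^{1,0}$ over the whole universal cover of $B$.

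At a fixed point of $U$, every conjugate $\gamma P\gamma^{-1}$ by a monodromy element is therefore an orthogonal projector for the Hodge metric. So these conjugates form a bounded set. If $\gamma$ is unipotent, then $\gamma^nP\gamma^{-n}$ is a bounded polynomial in $n$, and hence constant. By Lemma \ref{lem:unipotent}, $P$ commutes with the whole monodromy group. Its image is a real subvariation of rank $2<2g$, contradicting \textbf{(B2)}.
\end{proof}

For the optimality statement, we let $C$ acquire a node.

\begin{lem}\label{lem:node}
If $L$ is very ample, there are curves $C_n\in B$ and linear forms $\ell_n$ on $H^0(K_{C_n})$ such that $|\ell_n|\to\infty$ while $|c_{C_n}-\ell_n^3|$ stays bounded.
\end{lem}

\begin{proof}
The vanishing cycles of a Lefschetz pencil in $|L|$ are conjugate up to sign, and they span $H_1(C;\R)$ because $b^1(S)=0$. So there is a one-nodal member $C_\infty$ with nonseparating vanishing cycle. Let $\zeta=0$ be a local equation of the discriminant, which is smooth at $C_\infty$. Choose a symplectic basis of cycles whose first $A$-cycle is the vanishing cycle.

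We use the classical description of this degeneration \cite[Ch.~III]{Fay}. The normalised differentials $\psi_1,\dots,\psi_g$ extend across $\zeta=0$ to a holomorphic frame of the bundle of sections of the dualising sheaves. The period matrix is
\[
\tau_{ab}=\delta_{a1}\delta_{b1}\frac{\log\zeta}{2\pi i}+(\text{holomorphic}),
\]
and the Gram matrix $2\operatorname{Im}\tau$ of the frame is bounded below by a positive constant. By adjunction, the isomorphism $v\mapsto\psi_v$ also extends. So $\psi_a=\psi_{v_a}$ for a holomorphic frame $(v_a)$ of $T|L|$ near $C_\infty$.

We have $c_C(\psi_a,\psi_b,\psi_d)=\pm v_a(\tau_{bd})$, which is bounded unless $b=d=1$. By symmetry, it is bounded unless $a=b=d=1$. Hence $d\zeta(v_a)$ vanishes at $C_\infty$ for $a>1$, and so $d\zeta(v_1)$ does not.

Let $\ell$ be the first element of the frame dual to $(\psi_a)$. We have shown that $c_C=f\ell^3+O(1)$ in the Hodge norm, where $|f|$ is comparable to $|\zeta|^{-1}$. Moreover $|\ell|\ge|\psi_1|^{-1}$, which is comparable to $|\log|\zeta||^{-1/2}$. Thus $|f||\ell|^3\to\infty$ as $C\to C_\infty$.
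\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fano}]
We vary $C\in B$, keeping $S$, the matching and the block $Z_-$ fixed. Since $B$ is connected, this does not change the oriented diffeomorphism type of $M$. The spaces $H^2(Z_C)=H^2(Y)\oplus\R[E]$ are canonically identified and are of type $(1,1)$. The given K\"ahler class $k_+$ is thus a positive combination of ample classes. As ampleness is Zariski open in families, $k_+$ is K\"ahler on $Z_C$ for all $C$ in a dense open set $B'\subset B$. Each $C\in B'$ therefore gives a family $\varphi_T$ on $M$.

For (i), use Proposition \ref{prop:nondiag} to choose $C\in B'$ with $c_C$ not diagonal, and in particular nonzero. By Lemmas \ref{lem:DM} and \ref{lem:complex}, the limit \eqref{eq:limit} has a direct summand with sectional curvatures of both signs. This remains true after rescaling the data by $s$, and for large $s$ the limit \eqref{eq:scal} is positive. Now (i) follows from Theorem \ref{thm:limit}, since $\Vol(\varphi_T)/T$ has a positive limit.

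For (ii), we may assume by continuity that the curves $C_n$ of Lemma \ref{lem:node} lie in $B'$. All summands of \eqref{eq:limit} other than $H^0(K_{C_n})$ are independent of $n$. After the cubic forms are multiplied by suitable positive constants, these limits therefore converge to the sum of $(\C,\re z^3)$ and a space with zero cubic form. By Remark \ref{rem:equality}, their ratios $\rho$ tend to $1$. It remains to choose $T$ large enough for each $n$.
\end{proof}

\subsection{Scalar curvature unbounded in both directions}\label{sub:example}

\begin{thm}\label{thm:example}
There is a compact simply connected $7$-manifold $M$, admitting metrics with holonomy $G_2$, for which the scalar curvature of $(\M,\G)$ is unbounded above and below. The same then holds for the Ricci and sectional curvatures.
\end{thm}

The manifold is a twisted connected sum of a blow-up of $\PP^3$ with the following elliptically fibred block.

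\begin{prop}\label{prop:elliptic}
Let $S$ be an elliptic K3 surface with irreducible fibres, with fibre class $f$ and a section of class $o$. Then $S$ is the distinguished fibre of a block $Z$ which has a K\"ahler class $k$ such that
\[
k|_S=o+\tfrac{13}2f\qquad\text{and}\qquad\Scal(\sK,\xi_\sK)<0 .
\]
\end{prop}

\begin{proof}
\emph{The block.} The surface $S$ is a smooth Weierstrass model $y^2=x^3+a(u)x+b(u)$, where $a,b$ are binary forms of degrees $8$ and $12$. Let $q(u)$ be a cubic form with distinct roots $u_1,u_2,u_3$, over which the fibres of $S$ are smooth.

Let $Q$ be the blow-up of $\PP^1_t\times\PP^1_u$ at the points $(0,u_i)$, with exceptional curves $e_i$. Let $F$ and $G$ be the classes of the fibres of $t$ and $u$. Let $\Sigma=F-\sum e_i$ be the proper transform of $\{t=0\}$. Put
\[
\mathcal L=F+2G-\sum e_i=-K_Q-F .
\]
The forms $t^4a$ and $t^6b+t^2q^4$ vanish to orders at least $4$ and $6$ at the three points, so they define sections of $4\mathcal L$ and $6\mathcal L$. Let $\pi:\bar Z\to Q$ be the Weierstrass model
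\[
y^2=x^3+t^4a\,x+t^6b+t^2q^4 ,
\]
and let $O$ be its zero section, along which $\bar Z$ is smooth. The canonical class of $\bar Z$ is $\pi^*(K_Q+\mathcal L)=-\pi^*F$, and its fibre over $t=\infty$ is $S$. We find its singularities in three charts.
\begin{itemize}
\item Over $t\ne0$, put $w=1/t$. The equation becomes $y^2=x^3+ax+b+(wq)^4$. At a singular point the $w$-derivative forces $wq=0$, and we would obtain a singular point of $S$. So there are none.
\item Over $e_i\setminus\Sigma$, use the coordinates $t$ and $r=q/t$. The Cartier divisor $t=0$ has equation $y^2=x^3+a(u_i)x+b(u_i)+r^4$. It is smooth by the choice of $u_i$, so $\bar Z$ is smooth along it.
\item Near $\Sigma$, use the coordinates $u$ and $v=t/q$. The equation becomes
\[
y^2-v^2(1+v^2ax+v^4b)=x^3 .
\]
\end{itemize}
Thus $\bar Z$ is singular exactly along the curve $\Gamma=\{x=y=v=0\}\simeq\Sigma$, where it is locally the product of a curve and an $A_2$ singularity. Blowing up $\Gamma$ gives a crepant resolution $Z$. It is a block, since $O$ contains sections of $Z\to\PP^1_t$.

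As $\Gamma$ is simply connected, the exceptional divisor has two components $E_1,E_2$. They are $\PP^1$-bundles over $\Gamma$, meet transversally along a rational curve, and are exchanged by $y\mapsto-y$. The canonical bundle of $Z$ is trivial near them. By adjunction, $E_j^3=K_{E_j}^2=8$, and $E_1^2E_2+E_1E_2^2=-2$ is the degree of the normal bundle of $E_1\cap E_2$. Hence
\begin{equation}\label{eq:E1}
E_1^3=E_2^3=8,\qquad E_1^2E_2=E_1E_2^2=-1 .
\end{equation}
If $A,A'$ are classes pulled back from $\bar Z$, then
\begin{equation}\label{eq:E2}
AA'E_j=0,\qquad AE_j^2=-2\,A\cdot\Gamma,\qquad AE_1E_2=A\cdot\Gamma .
\end{equation}

\emph{The K\"ahler class.} Put $D=\frac{13}2G-2\sum e_i+nF$. On the curves $F,e_i,\Sigma$, the class $D$ has degrees $\frac{13}2,2,\frac12$ and $\mathcal L$ has degrees $2,1,-1$. So $D$, $D-\frac23\mathcal L$ and $D-\mathcal L$ are relatively ample over $\PP^1_t$, and ample for large $n$. The Weierstrass model lies in the bundle of one-dimensional quotients of $\mathcal O\oplus\mathcal O(-2\mathcal L)\oplus\mathcal O(-3\mathcal L)$, whose tautological class restricts to $3O$. It follows that $k_0=O+\pi^*D$ is ample on $\bar Z$.

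Hence $k=k_0-\epsilon(E_1+E_2)$ is K\"ahler on $Z$ for small $\epsilon>0$, and $k|_S=o+\frac{13}2f$. By continuity, it suffices to show that $k_0$ defines a positive definite inner product on $\sK$ for which $\Scal<0$.

\emph{The curvature.} Since $Z$ is simply connected, $H^1(\mathcal O_Z)=0$. The ideal sequence of $S$ then gives $H^1(K_Z)=0$, so $H^2(\mathcal O_Z)=0$ by Serre duality. Thus $\sK$ is spanned by divisor classes which are trivial on the smooth K3 fibres, and hence by components of fibres. Only the fibre over $t=0$ is reducible. Its class $[S]$ can be used to eliminate the proper transform of $\pi^{-1}(\Sigma)$. So $\sK$ is spanned by
\[
P_i=\pi^*e_i\quad(i=1,2,3),\qquad X=E_1+E_2,\qquad X'=(E_1-E_2)/\sqrt3 .
\]
We have $k_0P_iP_j=-\delta_{ij}$, $k_0\cdot\Gamma=\frac12$ and $P_i\cdot\Gamma=1$. By \eqref{eq:E2}, these five classes form an orthonormal basis for the form defined by $k_0$. By \eqref{eq:E1} and \eqref{eq:E2}, the only nonzero triple intersection numbers among them are
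\[
X^3=10,\qquad XX'^2=6,\qquad P_iX^2=P_iX'^2=-2 .
\]
Hence $|\xi_\sK|^2=100+3\cdot36+18\cdot4=280$, and $\tr\xi_\sK=16X-4\sum P_i$ has squared norm $304$. By \eqref{eq:sec}, $\Scal=-24$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Consider the K3 lattice $U^{\oplus3}\oplus E_8(-1)^{\oplus2}$. Let $o,f$ be a basis of the first copy of $U$ with $o^2=-2$, $o\cdot f=1$ and $f^2=0$. Let $h$ be a primitive vector in the second copy with $h^2=4$. Put
\[
k_1=\tfrac{\sqrt{11}}2\,h,\qquad k_2=o+\tfrac{13}2f ,
\]
so that $k_1^2=k_2^2=11$. The orthogonal complement of $\Z o\oplus\Z f\oplus\Z h$ has signature $(1,18)$. Choose a real vector $k_3$ of square $11$ in it, general enough that the only lattice vectors orthogonal to $k_3$ are those of $\Z o\oplus\Z f\oplus\Z h$.

The lattice vectors orthogonal to $k_1,k_2,k_3$ are the multiples of $2o-9f$, which has square $-44$. None has square $-2$. By the surjectivity of the refined period map \cite[Ch.~VIII]{BHPV} and Yau's theorem, there is a marked K3 surface with a hyperk\"ahler triple $(\omega_1,\omega_2,\omega_3)$ in the classes $(k_1,k_2,k_3)$. Let $S_+$ and $S_-$ be this manifold with the triples $(\omega_1,\omega_2,\omega_3)$ and $(\omega_2,\omega_1,-\omega_3)$. They are matched by the identity.

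The Picard lattice of $S_+$ is $\Z h\oplus\Z(2o-9f)$, and $h$ is ample. All intersection numbers in this lattice are divisible by $4$, so $h$ is very ample by \cite{SD}. Thus $S_+$ is a smooth quartic in $\PP^3$. Let $Z_+=Z_C\subset\PP^3\times\PP^1$ be a block of Fano type with $c_C\ne0$, which exists by Proposition \ref{prop:nondiag}. The K\"ahler class $k_+=\frac{\sqrt{11}}2c_1(\mathcal O(1,1))$ restricts to $k_1$. As $b^2(Z_+)=2$, we have $\sK_+=0$.

The Picard lattice of $S_-$ is $\Z o\oplus\Z f$, whose only vectors of square $-2$ are $\pm o$. The K\"ahler class $k_2$ is positive on $o$ and $f$. So $o$ is the class of the only $(-2)$-curve and $f$ is nef. It follows that $|f|$ is an elliptic fibration with section $o$ and irreducible fibres. Let $(Z_-,k_-)$ be given by Proposition \ref{prop:elliptic}, so that $k_-|_{S_-}=k_2$.

Let $M$ be the twisted connected sum of $Z_+$ and $Z_-$. In \eqref{eq:scal}, the coefficient of $s^{-3}$ is negative and the coefficient of $s^{-2}$ is positive. As $T\to\infty$, the scalar curvature at $\varphi_T$ therefore tends to $-\infty$ when $s$ is small, and to $+\infty$ when $s$ is large.
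\end{proof}

This manifold satisfies the hypothesis of Theorem \ref{thm:fano}(ii), so it also shows that the constant in Theorem \ref{thm:estimate} cannot be improved.

\subsection{Further comments}

The space $(\M,\G)$ is the Riemannian product of a line with the moduli space of unit-volume structures, endowed with the ordinary $L^2$-metric \cite[\S2.3]{Langlais}. The unboundedness results therefore hold for that metric too. Moreover, Theorem \ref{thm:estimate} shows that $|\nabla^2\Xi|$ grows at least like $T^{3/2}$ along the families of Theorem \ref{thm:fano}(i). In particular, the period map of a twisted connected sum with a block of Fano type is never totally geodesic.

All the divergences found here occur as the neck becomes infinitely long. We have not determined whether the curvature can also blow up at finite distance in $\M$. Nor do our arguments decide whether it is unbounded for every manifold with holonomy $G_2$ and $b^3\ge3$.

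\end{document}
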